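\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\mn}[1]{[\![#1]\!]}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

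\title{Resolvent estimates and eigenvalue asymptotics at critical values for Toeplitz and pseudodifferential operators of order zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a self-adjoint Toeplitz or pseudodifferential operator of order zero, we prove uniform resolvent estimates at non-degenerate critical values of its principal symbol, of any Morse index. We assume an escape function and an explicit condition on the subprincipal symbol. As an application, Toeplitz operators with contact Morse symbols are absolutely continuous up to finitely many eigenvalues. We then compute the eigenvalue asymptotics at an arbitrary Morse--Bott minimum. At a non-degenerate minimum, we also show that the sign of Melin's invariant decides whether forced waves stay bounded. These results address a problem of Colin de Verdi\`ere.
\end{abstract}
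\tableofcontents

\section{Introduction}

Self-adjoint operators of order zero arise in complex analysis as Toeplitz operators and in fluid mechanics as models of internal waves. By the work of Boutet de Monvel and Guillemin~\cite{bm,bg}, the two classes have the same microlocal structure. The essential spectrum is the range of the principal symbol, while the finer spectral properties depend on its Hamilton flow. Colin de Verdi\`ere and Saint-Raymond~\cite{csr,cdv} proved that the spectrum is absolutely continuous, up to finitely many eigenvalues, near a \emph{regular} value which admits an escape function. In his list of open problems, Colin de Verdi\`ere~\cite[Section 8]{cdv} asks what happens at the \emph{critical} values when the symbol is a Morse or a Morse--Bott function. In this work, we extend the resolvent estimates and the growth law for forced waves to Morse critical values in every dimension. We also determine the leading asymptotics of the discrete spectrum at Morse--Bott extreme values.

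We briefly describe earlier work. At regular values, Dyatlov and Zworski~\cite{dz} gave an approach through radial estimates, Wang~\cite{wang} constructed the scattering matrix, and Tao~\cite{tao} found embedded eigenvalues. The closest results on critical values known to us are those of Rozenblum. He obtained eigenvalue asymptotics for polynomially compact operators~\cite{roz1}, and for symbols whose extreme value is attained on a whole fibre of the cosphere bundle~\cite{roz2}. In both cases the answer is a phase space volume.

Our proofs use several known ideas. The localized operators at double characteristics go back to Melin~\cite{melin}; see~\cite[Chapter 22]{hor}. We use Mourre's commutator method~\cite{mourre} in the form of an energy estimate, as G\'erard did~\cite{gerard}. Densities of states of quadratic operators occur in Sj\"ostrand's Weyl law for hypoelliptic operators of order greater than one~\cite{sj} and in Demailly's work~\cite{dem}. The model at a minimum is a family of Coulomb Hamiltonians; for zero energy estimates for such Schr\"odinger operators, see~\cite{fs}.

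The statements follow. The calculus which they use is recalled in Section~\ref{s:prelim}.

\subsection{Main results: Resolvent estimates at critical values}

Let $d=n+1\geq2$. We treat two settings together.
\begin{itemize}
\item[(T)] $X$ is the smooth connected boundary of a relatively compact strictly pseudoconvex domain in a complex manifold of dimension $d$. The space $H\subset L^2(X)$ is the Hardy space, $S$ is the Szeg\H{o} projection, and $\Sigma\subset T^*X$ is the half-line bundle on which $S$ is microlocally supported. The class $\cT^s$ consists of the operators $SQS$ with $Q$ classical pseudodifferential of order $s$.
\item[(P)] $M$ is a closed connected manifold of dimension $d$ with a smooth positive density, $X=S^*M$, $\Sigma=T^*M\setminus0$ and $H=L^2(M)$. The class $\cT^s$ consists of the classical pseudodifferential operators of order $s$.
\end{itemize}
In both cases $\Sigma$ is a symplectic cone with base $X$. We identify functions on $X$ with homogeneous functions of degree zero on $\Sigma$. Let $H^s$ be the Sobolev scale of $H$, with norms $\norm\cdot_s$.

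Fix a self-adjoint $P\in\cT^0$ with principal symbol $p$. Let $x$ be a non-degenerate critical point of $p$ and let $\rho\in\Sigma$ lie over $x$. Take homogeneous symplectic coordinates $(y,z;\eta,\tau)\in T^*(\R^n\times\R)$ with $\rho=(0,0;0,1)$. The quadratic term of the Taylor series of $p$ at $\rho$ is a form $p_2(y,\eta,z)$, and the subprincipal symbol $p_\sub(\rho)$ is well defined.

\begin{defn}\label{d:elliptic}
The point $x$ is \emph{elliptic} if the coordinates can be chosen so that
\begin{equation}\label{e:normal}
p_2=cz^2+\frac12\sum_{j=1}^n\mu_j(y_j^2+\eta_j^2),\qquad c,\mu_1,\dots,\mu_n\in\R\setminus\{0\}.
\end{equation}
In this case we put $m_\alpha=p_\sub(\rho)+\sum_j\mu_j(\alpha_j+\frac12)$ for $\alpha\in\mathbb N_0^n$.
\end{defn}

Local extrema are elliptic, and at a minimum $m_0$ is Melin's invariant. Let $I\subset\R$ be a compact interval, possibly a single point.

\begin{ass}\label{a:main}
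\begin{itemize}
\item[(a)] The critical points of $p$ in $p^{-1}(I)$ are non-degenerate.
\item[(b)] There is a smooth real function $a$ on $\Sigma$, homogeneous of degree one, such that $\{p,a\}\geq|dp|^2$ on $p^{-1}(I)$, for some Riemannian metric on $X$.
\item[(c)] At each elliptic critical point $x\in p^{-1}(I)$, no $m_\alpha$ vanishes. If $cm_\alpha<0$ for some $\alpha$, then $c(\lambda-p(x))\geq0$ for all $\lambda\in I$.
\end{itemize}
\end{ass}

When $I$ contains no critical value, this is the escape function hypothesis of~\cite{cdv}. The \emph{forced wave} with frequency $\lambda$ and source $f$ is the solution of
\begin{equation}\label{e:forced}
i\partial_tu=Pu+e^{-i\lambda t}f,\qquad u(0)=0.
\end{equation}

\begin{thm}\label{t:lap}
Under Assumption~\ref{a:main}, the following statements hold.
\begin{itemize}
\item[(i)] The eigenvectors of $P$ with eigenvalue in $I$ span a finite dimensional space $\mathcal E\subset H^\infty$.
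\item[(ii)] There is $C>0$ such that, for all $f\in H^{3/2}$ orthogonal to $\mathcal E$,
\[\norm{(P-\zeta)^{-1}f}_{-3/2}\leq C\norm f_{3/2},\qquad \Re\zeta\in I,\quad 0<|\Im\zeta|\leq1.\]
In particular, $P$ has no singular continuous spectrum in $I$.
\item[(iii)] Let $\lambda\in I$ and let $f\in H^\infty$ be orthogonal to $\Ker(P-\lambda)$. If $f\in(P-\lambda)H^\infty$, then the forced wave is bounded in $H$. Otherwise $\norm{u(t)}^2\asymp t$ as $t\to+\infty$.
\end{itemize}
\end{thm}

Rosenblum~\cite{ros} proved that non-scalar self-adjoint Toeplitz operators on the circle are absolutely continuous. Theorem~\ref{t:lap} gives a counterpart in several variables. A Morse function $p$ on $X$ is a \emph{contact Morse function} if $Vp\geq|dp|^2$ for some contact vector field $V$. By a theorem of Giroux, every closed contact manifold carries such functions; see~\cite[Corollary 8.8]{sackel}.

\begin{cor}\label{c:toeplitz}
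In the setting (T), let $p$ be a contact Morse function and let $T_p=SpS$. The eigenvectors of $T_p$ in $H$ span a finite dimensional space of smooth functions. On its orthogonal complement, $T_p$ has purely absolutely continuous spectrum $p(X)$.
\end{cor}

\subsection{Main results: Eigenvalue asymptotics at a Morse--Bott minimum}

In this subsection we do not make Assumption~\ref{a:main}. Suppose that $\min p=0$, that $Z=p^{-1}(0)$ is a submanifold of $X$ of dimension $\nu-1$, and that the Hessian of $p$ is non-degenerate transversally to $Z$. Let $\hat Z\subset\Sigma$ be the cone over $Z$.

For $\rho\in\hat Z$, the quadratic Taylor term $p_2$ is a non-negative form on $T_\rho\Sigma$ with kernel $T_\rho\hat Z$. It defines a Euclidean density on the normal space. Let $d\rho$ be the density on $\hat Z$ obtained by dividing the Liouville density by this one. By~\cite[Theorem 21.5.3]{hor}, there are linear symplectic coordinates on $T_\rho\Sigma$ in which
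\begin{equation}\label{e:bott}
p_2=\frac12\sum_{j=1}^l\mu_j(x_j^2+\xi_j^2)+\sum_{j=l+1}^{l+k}x_j^2,\qquad\mu_j>0,\quad 2l+k=2d-\nu.
\end{equation}
The integers $l$ and $k$ may depend on $\rho$. Put $m_\alpha=p_\sub(\rho)+\sum_{j\leq l}\mu_j(\alpha_j+\frac12)$ and
\begin{equation}\label{e:dos}
\Theta_\rho(E)=(2\pi)^{-d}\,v_k\prod_{j=1}^l(\pi\mu_j)\sum_{\alpha\in\mathbb N_0^l}(E-m_\alpha)_+^{k/2}.
\end{equation}
Here $v_k$ is the volume of the unit ball of $\R^k$, $v_0=1$, and $t_+^0$ is the indicator function of $t>0$.

\begin{thm}\label{t:weyl}
Let $N(\eps)$ be the number of eigenvalues of $P$ below $-\eps$, counted with multiplicity. Then
\[\lim_{\eps\to0^+}\eps^{\nu/2}N(\eps)=\int_{\hat Z}\Theta_\rho(-1)\,d\rho.\]
The integral is finite. It is positive if and only if $m_0<0$ at some point of $\hat Z$.
\end{thm}

No condition is imposed on the position of $Z$ relative to the contact structure. The scalar case of~\cite{roz2} is the case where $Z$ is a fibre of $S^*M$, so that $l=0$ and $k=\nu=d$.

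\subsection{Main results: Forced waves at a non-degenerate minimum}

For an open dense set of symbols the minimum is attained at a single non-degenerate point. An escape function then always exists near the minimum.

\begin{thm}\label{t:min}
Suppose that $\min p=0$ is attained at a single non-degenerate point. Let $\mathcal F$ be the space of $f\in H^\infty$ orthogonal to $\Ker P$.
\begin{itemize}
\item[(i)] For some $\lambda_1>0$, the interval $[0,\lambda_1]$ lies in the absolutely continuous spectrum and carries no singular continuous spectrum. If no $m_\alpha$ vanishes, then Theorem~\ref{t:lap} applies to $I=[0,\lambda_1]$.
\item[(ii)] If $m_0>0$, then $P$ has finitely many negative eigenvalues. The forced wave with frequency $0$ is bounded for every $f\in\mathcal F$.
\item[(iii)] If $m_0<0$, then $P$ has infinitely many negative eigenvalues $E_1\leq E_2\leq\cdots$, and
\[E_j\sim-\frac1{4cj^2}\Big(\sum_{m_\alpha<0}|m_\alpha|\Big)^2,\qquad j\to\infty.\]
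If moreover no $m_\alpha$ vanishes, then the forced wave with frequency $0$ satisfies $\norm{u(t)}^2\asymp t$ for all $f$ outside a closed hyperplane of $\mathcal F$.
\end{itemize}
\end{thm}

\begin{rem}
Maxima are treated by replacing $P$ with $-P$. Three cases of the problem in~\cite{cdv} are not covered: we prove no resolvent estimate at a critical value without an escape function, at one where some $m_\alpha$ vanishes, or at a critical manifold of positive dimension. We do not claim that the Sobolev index $3/2$ is optimal.
\end{rem}

\section{Preliminaries}\label{s:prelim}

\subsection{Standard notations}

The inner product $(\,\cdot\,|\,\cdot\,)$ is linear in the first variable, and $\jp k=(1+k^2)^{1/2}$. We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. The sign $\equiv$ means equality modulo smoothing operators. The Schwartz space is $\cS$, and $g^w$ is the Weyl quantization of $g$. The Poisson bracket is $\{p,a\}=\partial_\xi p\cdot\partial_xa-\partial_xp\cdot\partial_\xi a$. We use the semi-classical calculus as presented in~\cite[Chapters 4 and 5]{zw}.

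If $g$ is a real polynomial of degree at most two, then $g^w$ is essentially self-adjoint on $\cS$, and Egorov's theorem for $e^{itg^w}$ is exact. If also $g\geq0$, then $g$ is a sum of squares of affine functions, so $g^w\geq0$.

\subsection{Toeplitz operators and microlocal charts}

The following facts are standard in the setting (P). For the setting (T), see~\cite{bm,bg}, and~\cite{englis} for real powers.

The classes $\cT^s$ are closed under adjoints and satisfy $\cT^s\cT^{s'}\subset\cT^{s+s'}$. The principal symbol is multiplicative. It identifies $\cT^s/\cT^{s-1}$ with the smooth functions on $\Sigma$ which are homogeneous of degree $s$. The commutator $i[T_1,T_2]$ has order one less than the product, and its symbol is $\{t_1,t_2\}$. The essential norm of $T\in\cT^0$ is $\max|t|$, and its essential spectrum is $t(X)$.

Any positive symbol of degree one is the symbol of a self-adjoint $\Lambda\in\cT^1$ with $\Lambda\geq1$, and $\Lambda^s\in\cT^s$. We put $\norm u_s=\norm{\Lambda^su}$. The inclusions between the spaces $H^s$ are compact. A symmetric $A\in\cT^1$ is essentially self-adjoint on $H^\infty$, and $e^{itA}$ is a strongly continuous group on every $H^s$. If $a$ is the symbol of $A$, then $V_at=\{t,a\}$ defines a contact vector field on $X$, and all contact vector fields arise in this way.

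Let homogeneous symplectic coordinates identify a small open cone of $\Sigma$ with a cone $\cU\subset T^*\R^d\setminus0$. There is then an operator $F$, bounded from $H^s(\R^d)$ to $H^s$ for all $s$, with the following properties. For $T\in\cT^s$, the operator $T^F=F^*TF$ is classical pseudodifferential, with principal symbol $t$ on $\cU$. If $B$ is a classical pseudodifferential operator of order zero with compactly supported kernel and microsupport in $\cU$, then
\begin{equation}\label{e:chart}
F^*FB\equiv B,\qquad TFB\equiv FT^FB,\qquad FBF^*\in\cT^0,
\end{equation}
and $FBF^*$ has the same principal symbol as $B$. In the setting (T), $F$ is also microlocal as an operator into $L^2(X)$. We call $(\cU,F)$ a \emph{chart}.

Let the symbol $t$ of $T\in\cT^0$ vanish to second order at $\rho\in\cU$. Let $t_2$ be its quadratic Taylor term at $\rho$, and let $t_\sub$ be the term of degree $-1$ in the Weyl symbol of $T^F$. At such a point $t_\sub(\rho)$ is invariant under conjugation by elliptic Fourier integral operators, so it does not depend on the chart. The \emph{localization} of $T$ at $\rho$ is the operator
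\[T_\rho=t_2^w+t_\sub(\rho)\quad\text{on }L^2(\R^d).\]
If $\rho=(0,0;0,1)$ in coordinates $(y,z;\eta,\tau)$, then $t_2$ does not involve $\tau$, by homogeneity. We then regard $T_\rho$ as a family of operators $T(z)$, $z\in\R$, on $L^2(\R^n)$.

\subsection{Wave packets}

For $\rho=(x_0,\xi_0)$ and $0<h\leq1$, define a unitary operator on $L^2(\R^d)$ by
\[U_{\rho,h}g(x)=h^{-d/4}e^{i(x-x_0)\cdot\xi_0/h}g\big(h^{-1/2}(x-x_0)\big).\]
Let $B_h$ be a semi-classical pseudodifferential operator with compact microsupport in $\cU$ and principal symbol $b$. Put $V_{\rho,h}=FB_hU_{\rho,h}$.

\begin{lem}\label{l:packet}
Let $T\in\cT^0$ and $g\in\cS(\R^d)$. Then $\norm{V_{\rho,h}g}\to|b(\rho)|\norm g$ as $h\to0$. For every $L\in\mathbb N$, locally uniformly in $\rho\in\cU$,
\begin{equation}\label{e:packet1}
\norm{(T-t(\rho))^LV_{\rho,h}g}\leq C_L\big(h^{1/2}|dt(\rho)|+h\big)^L.
\end{equation}
If $t$ vanishes to second order at $\rho$, then
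\begin{equation}\label{e:packet2}
\norm{h^{-1}TV_{\rho,h}g-V_{\rho,h}T_\rho g}\to0.
\end{equation}
In particular, $T\geq0$ implies $T_\rho\geq0$.
\end{lem}

\begin{proof}
By \eqref{e:chart}, up to errors $O(h^\infty)$ we may work in $L^2(\R^d)$ and replace $T$ by a semi-classical Weyl operator with symbol $\chi(t+ht_\sub+O(h^2))$. Here $\chi\in\mathcal C_c^\infty(\cU)$ equals $1$ near $\rho$ and near the microsupport of $B_h$. Conjugation by $U_{\rho,h}$ turns a semi-classical symbol $r$ into the ordinary Weyl symbol $r(\rho+h^{1/2}Y)$, $Y\in\R^{2d}$.

The rescaled symbol of $B_h$ has bounded derivatives and tends to $b(\rho)$ locally. The rescaled symbol of $T-t(\rho)$, divided by $h^{1/2}|dt(\rho)|+h$, is $O(\jp Y^2)$ with all its derivatives. Both operators are therefore equicontinuous on $\cS$. This gives the first claim and \eqref{e:packet1}. If $t$ vanishes to second order at $\rho$, then the second symbol converges to $t_2+t_\sub(\rho)$ locally with all derivatives, which gives \eqref{e:packet2}.
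\end{proof}

\section{A commutator estimate at a critical level}\label{s:comm}

In this section and the next we work under Assumption~\ref{a:main}. Fix a point of $I$. After subtracting a constant from $P$, we may take it to be $0$. Let $\cC$ be the tangent cone of $I$ at $0$, which is $\{0\}$, a closed half-line or $\R$. Let $Z$ be the finite, possibly empty, set of critical points in $p^{-1}(0)$.

\subsection{The escape function near a critical point}

Let $x\in Z$, and let $q$ be the restriction of $p_2$ to $z=0$. Suppose that $q$ is non-degenerate. For linear $\ell$, the Hamilton flow of $z\tau\,\ell(y,\eta/\tau)$ fixes the ray over $x$, and its linearization shifts $(y,\eta)$ by a multiple of $z$. Using such a flow we can arrange that $p_2=cz^2+q$. It follows that local extrema are elliptic. At elliptic points we always use coordinates as in \eqref{e:normal}. In these coordinates the function
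\begin{equation}\label{e:a0}
a_0=-z\tau-\tfrac12y\cdot\eta\quad\text{satisfies}\quad\{p,a_0\}=2cz^2+q(y,\eta/\tau)+O\big(|(y,\eta/\tau,z)|^3\big).
\end{equation}

A local extremum in $Z$ is isolated in $p^{-1}(0)$. Near each one we replace $a$ by $(\operatorname{sign}c)\,a_0$. Let $A\in\cT^1$ be symmetric with symbol $a$, and put
\[P'=i[P,A],\qquad p'=\{p,a\}.\]
Then $p'>0$ on $p^{-1}(0)\setminus Z$.

At a point of $Z$ where $p_2$ is indefinite, use Morse coordinates. The linear part of $p'$ is non-negative on the null cone of $p_2$. This cone is symmetric and spans the tangent space, so the linear part is zero. Thus $p'$ vanishes to second order at every point of $Z$. Since $p_2$ is non-degenerate, $V_a$ vanishes on $Z$. By Assumption~\ref{a:main}(b) and \eqref{e:a0},
\begin{equation}\label{e:cone}
p_2'>0\quad\text{on }\{p_2\in\cC\}\setminus\{0\}.
\end{equation}

\begin{lem}\label{l:commutator}
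At an elliptic point of $Z$ there are $\beta\in\R$ with $\beta c>0$ and a real quadratic form $r(y,\eta,z)$ such that
\begin{equation}\label{e:loccomm}
P'(z)=\beta\big(P(z)+cz^2\big)+i[P(z),r^w].
\end{equation}
If $p_2'$ is positive definite, then the point is a local extremum.
\end{lem}

\begin{proof}
Since $V_a$ vanishes at the point, $a=\beta a_0+a_1$, where $a_1$ vanishes to second order on the ray. Let $r$ be the quadratic Taylor term of $a_1$. Then
\begin{equation}\label{e:p2prime}
p_2'=\beta(p_2+cz^2)+\{q,r\},
\end{equation}
with the bracket taken in $(y,\eta)$. The term of degree $-1$ in the Weyl symbol of $i[P^F,A^F]$ is $\{p_\sub,a\}+\{p,a_\sub\}$, where $a_\sub$ is the term of degree zero in the symbol of $A^F$. At $\rho$ the second bracket vanishes, and the first is $\partial_\tau p_\sub\,\partial_za=\beta p_\sub$. This proves \eqref{e:loccomm}.

The Hamilton flow of $q$ is bounded and preserves $p_2$ and $z$. The time average of $p_2'$ along an orbit is therefore $\beta(p_2+cz^2)$. If $p_2'$ is positive definite, it follows that $\beta(q+2cz^2)$ is positive definite. Hence $p_2$ is definite and $\beta c>0$. This case includes all local extrema. If $p_2$ is indefinite, choose a null vector of $p_2$ with $z\neq0$. Averaging \eqref{e:cone} along its orbit gives $\beta cz^2>0$.
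\end{proof}

\subsection{The model estimate}

Let $\mathcal B$ be the space of $g\in L^2(\R^n)$ with $yg$ and $D_yg$ in $L^2$. It embeds compactly in $L^2$. Fix a point of $Z$.

\begin{lem}\label{l:virial}
If $z\in\R$, $\lambda\in\cC$, $g\in\mathcal B$, $\norm g=1$ and $P(z)g=\lambda g$, then $(P'(z)g\,|\,g)>0$.
\end{lem}

\begin{proof}
On real linear forms $\ell(y,\eta)$ consider the variance $\norm{\ell^wg-(\ell^wg\,|\,g)g}^2$. It is positive definite, because $\ell^w$ has no eigenvectors when $\ell\neq0$. Since $g$ is an eigenvector of $P(z)$, Egorov's theorem shows that the variance is invariant under the Hamilton flow of $q$. This flow thus lies in a compact subgroup of the symplectic group, and is conjugate to a subgroup of the diagonal torus of $U(n)$. Hence $q=\frac12\sum\mu_j(y_j^2+\eta_j^2)$ in suitable coordinates. As $q$ is the restriction of a non-degenerate form to a hyperplane, its kernel has dimension at most one. So all $\mu_j\neq0$, and the point is elliptic.

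It follows that $\lambda=cz^2+m_\alpha$ for some $\alpha$. The Hermite expansion of $g$ converges in $\mathcal B$, and its partial sums are eigenvectors in $\cS$ with eigenvalue $\lambda$. Hence \eqref{e:loccomm} gives
\[(P'(z)g\,|\,g)=\beta(\lambda+cz^2)=\beta(2cz^2+m_\alpha).\]
If $cm_\alpha>0$, this is positive. Otherwise Assumption~\ref{a:main}(c) gives $cm_\alpha<0$ and $c\lambda\geq0$. Then $z\neq0$, and the expression is again positive.
\end{proof}

For $z\in\R$, $\lambda\in\cC$ and $\eps\geq0$, put
\[\mn g^2=\norm{yg}^2+\norm{D_yg}^2+(1+z^2+|\lambda|+\eps)\norm g^2,\]
and let $\mn\cdot_*$ be the dual norm.

\begin{lem}\label{l:model}
There are $c_0,K_0>0$ such that, for all these parameters and all $g\in\mathcal B$,
\[c_0\mn g^2\leq(P'(z)g\,|\,g)+K_0\big(\mn{(P(z)-\lambda)g}_*^2+\eps\norm g^2\big).\]
\end{lem}

\begin{proof}
We have $|(P'(z)g\,|\,g)|\lesssim\mn g^2$. So if the lemma fails, there are $z_i,\lambda_i,\eps_i,g_i$ with $\mn{g_i}=1$ and
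\[\limsup\,(P'(z_i)g_i\,|\,g_i)\leq0,\qquad\mn{(P(z_i)-\lambda_i)g_i}_*\to0,\qquad\eps_i\norm{g_i}^2\to0.\]
We may assume that all $\lambda_i$ have the same sign $\sigma\in\{-1,0,1\}$.

Finsler's theorem~\cite{finsler} states that if a real quadratic form $q_1$ is positive at the non-zero null vectors of a form $q_2$, then $q_1+bq_2$ is positive definite for some $b\in\R$. Apply it to $p_2'$ and $p_2-\sigma s^2$, where the additional variable $s$ is omitted if $\sigma=0$. By \eqref{e:cone} we obtain $b\in\R$ and $c_1>0$ with
\[p_2'+b(p_2-\lambda_i)\geq c_1\big(|y|^2+|\eta|^2+z^2+|\lambda_i|\big).\]
Put $Q_i=P'(z_i)+b(P(z_i)-\lambda_i)$. Quantizing the last inequality gives
\[(Q_ig_i\,|\,g_i)\geq c_1-c_1\eps_i\norm{g_i}^2-C\norm{g_i}^2.\]
But $\limsup(Q_ig_i\,|\,g_i)\leq0$, so $\liminf\norm{g_i}>0$. Consequently $z_i$ and $\lambda_i$ are bounded and $\eps_i\to0$.

Along a subsequence, $z_i\to z$, $\lambda_i\to\lambda\in\cC$, and $g_i\to g\neq0$ weakly in $\mathcal B$ and strongly in $L^2$. Then $P(z)g=\lambda g$. The part of $Q_i$ of degree two in $(y,\eta)$ is fixed and non-negative, so its quadratic form is weakly lower semicontinuous. The other terms converge. Thus $(P'(z)g\,|\,g)\leq0$, contrary to Lemma~\ref{l:virial}.
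\end{proof}

\subsection{Localization}

Let $\cN$ be the set of $T\in\cT^0$ whose symbols vanish to second order on $Z$. Choose self-adjoint $\Gamma_1,\dots,\Gamma_r\in\cT^0$ whose symbols generate the ideal of smooth functions vanishing on $Z$. For $0\leq\delta\leq1$, put
\[W=\sum_k\Gamma_k^2+\Lambda^{-1}\in\cN,\qquad|u|_\delta^2=(Wu\,|\,u)+\delta\norm u^2,\]
and let $|\cdot|_{\delta,*}$ be the dual norm. We have $\norm u_{-1/2}\leq|u|_\delta\lesssim\norm u$ and
\begin{equation}\label{e:dual}
\norm f\lesssim|f|_{\delta,*}\leq\min\big(\norm f_{1/2},\,\delta^{-1/2}\norm f\big),\qquad|\Gamma_kf|_{\delta,*}\leq\norm f.
\end{equation}
Every $T\in\cN$ can be written as
\begin{equation}\label{e:factor}
T=\sum_{k,l}\Gamma_kT_{kl}\Gamma_l+\Lambda^{-1/2}T_0\Lambda^{-1/2},\qquad T_{kl},T_0\in\cT^0.
\end{equation}
Hence $|(Tu\,|\,v)|\lesssim|u|_0|v|_0$. Since $V_a$ vanishes on $Z$, we have $[\cN,A]\subset\cN$.

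In the chart at a point of $Z$, let $L_1,\dots,L_{2n+1}$ be the components of $(y,hD_y,z)$. For $T\in\cN$ and $w\in\cS(\R^d)$, put
\[T^h=t_2^w(y,hD_y,z)+ht_\sub(\rho),\qquad\mn w_h^2=\sum_k\norm{L_kw}^2+(h+\delta)\norm w^2,\]
with dual norm $\mn\cdot_{h,*}$. Rescale $(y,z)$ by $h^{1/2}$, apply Lemma~\ref{l:model} with the parameters $\lambda/h$ and $\eps/h$, and integrate in $z$. For $\lambda\in\cC$, $\eps\geq0$ and $\delta=|\lambda|+\eps$, this gives
\begin{equation}\label{e:scaled}
c_0\mn w_h^2\leq\big((P')^hw\,|\,w\big)+K_0\big(\mn{(P^h-\lambda)w}_{h,*}^2+\eps\norm w^2\big).
\end{equation}
The next lemma transfers such estimates to $H$.

\begin{lem}\label{l:local}
Let $\theta>0$ be small. There are $E\in\cT^0$, with symbol vanishing near $Z$, and countably many operators $J_j:H\to\cS(\R^d)$, each attached to a point of $Z$ and to a number $h_j\in(0,1]$, such that
\begin{equation}\label{e:loc1}
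E^*E+\sum_jJ_j^*J_j-1\in\cT^{-1}.
\end{equation}
Moreover, put $\mathfrak n(u)^2=\sum_j\mn{J_ju}_{h_j}^2$. For $T\in\cN$ and $u,f\in H^\infty$,
\begin{align}
\sum_j\mn{J_jf}_{h_j,*}^2&\leq C_\theta|f|_{\delta,*}^2,\label{e:loc2}\\
\sum_j\mn{J_jTu-T^{h_j}J_ju}_{h_j,*}^2&\leq C\theta^2\,\mathfrak n(u)^2+C_\theta\norm u_{-1}^2.\label{e:loc3}
\end{align}
The constants are independent of $\delta$, and $C$ is independent of $\theta$.
\end{lem}

\begin{proof}
At each point of $Z$ take an operator $B$ as in \eqref{e:chart}, with microsupport in $\{|(y,\eta/\tau,z)|\leq\theta,\ \tau>0\}$ and with real symbol equal to $1$ near the ray. We choose these operators and $E$ so that the squares of their symbols add up to $1$. Take a real $\psi_0\in\mathcal C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi_0(t-j)^2=1$. Put
\[\psi(\tau)=\psi_0(\theta^{-1}\log\tau),\qquad B_h=\psi(hD_z)B,\qquad h_j=e^{-j\theta},\qquad J_j=B_{h_j}F^*\quad(j\geq0),\]
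where $\psi=0$ for $\tau\leq0$. Then \eqref{e:loc1} holds.

The operator $B_h$ is semi-classical, with microsupport in a ball of radius $O(\theta)$ about $\rho=(0,0;0,1)$. Below, $O(h^m)$ denotes $h^m$ times a semi-classical operator microsupported in such a ball, with bounds depending on $\theta$. These operators are localized at frequencies comparable to $h^{-1}$, so sums over $j$ are controlled by almost orthogonality. The smoothing errors in \eqref{e:chart} contribute terms $O(h_j^\infty)$.

The symbol of $\Gamma_k$ vanishes on the ray, so $\Gamma_k^FB_h^*=\sum_lO(1)L_l+O(h)$. It follows that $|\sum_jJ_j^*w_j|_\delta^2\leq C_\theta\sum_j\mn{w_j}_{h_j}^2$. This is the dual form of \eqref{e:loc2}.

For \eqref{e:loc3}, write
\[B_hT^F-T^hB_h=[B_h,T^F]+(T^F-T^h)B_h.\]
Since $dt$ vanishes on the ray, $[B_h,T^F]=\sum_kL_kO(h)+O(h^2)$. The commutators therefore contribute at most $C_\theta\norm u_{-1}^2$.

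Near $\rho$ we have $t-t_2=\sum\ell_k\ell_lg_{kl}$, where $\ell_k$ is the symbol of $L_k$ and the $g_{kl}$ are smooth and vanish at $\rho$. Let $0\leq\chi\leq1$ be supported in a ball of radius $O(\theta)$ about $\rho$ and equal to $1$ near the microsupport of $B_h$. The Weyl calculus gives $(T^F-T^h)B_h=GB_h+O(h^\infty)$, where
\[G=\sum_{k,l}L_k(\chi g_{kl})^wL_l+hg_0^w+\sum_kL_kO(h)+O(h^2).\]
Here $g_0$ is a linear combination, with fixed coefficients, of $\chi\,(t_\sub-t_\sub(\rho))$ and the $\chi g_{kl}$. All these symbols have supremum $O(\theta)$. Their semi-classical quantizations thus have norm at most $C\theta+C_\theta h^{1/2}$. Hence
\[\mn{Gw}_{h,*}\leq(C\theta+C_\theta h^{1/2})\mn w_h.\]
For all but finitely many $j$ we have $C_\theta h_j^{1/2}\leq\theta$. The remaining terms in \eqref{e:loc3} are bounded by $C_\theta\norm u_{-1}^2$.
\end{proof}

Insert \eqref{e:loc1} in $(Tu\,|\,u)$ and use \eqref{e:loc3}. For $T\in\cN$ we get
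\begin{multline}\label{e:ims}
\Big|(Tu\,|\,u)-(TEu\,|\,Eu)-\sum_j(T^{h_j}J_ju\,|\,J_ju)\Big|\\
\leq C\theta\,\mathfrak n(u)^2+C_\theta\norm u_{-1}\big(\mathfrak n(u)+\norm{Eu}+|u|_\delta\big).
\end{multline}
Taking $T=W$, and using \eqref{e:loc1} for the term $\delta\norm u^2$, we also get
\begin{equation}\label{e:recover}
|u|_\delta\leq C_\theta\big(\mathfrak n(u)+\norm{Eu}+\norm u_{-1}\big).
\end{equation}
We arrive at the estimate which replaces Mourre's inequality at a critical level.

\begin{thm}\label{t:mourre}
For every $L\geq1$ there are $c_1,K,\delta_0>0$ with the following property. If $\lambda\in\cC$, $\eps\geq0$ and $\delta=|\lambda|+\eps\leq\delta_0$, then for all $u\in H$,
\begin{equation}\label{e:mourre}
c_1|u|_\delta^2\leq(P'u\,|\,u)+K\big(|(P-\lambda)u|_{\delta,*}^2+\eps\norm u^2+\norm u_{-L}^2\big).
\end{equation}
\end{thm}

\begin{proof}
By density we may assume that $u\in H^\infty$. Interpolating between $H^{-1/2}$ and $H^{-L}$, we may also assume that $L=1$. Apply \eqref{e:scaled} to each $J_ju$, sum over $j$, and use \eqref{e:loc2} and \eqref{e:loc3}. This gives
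\begin{equation}\label{e:inner}
(c_0-C\theta^2)\,\mathfrak n(u)^2\leq\sum_j\big((P')^{h_j}J_ju\,|\,J_ju\big)+C_\theta\big(|(P-\lambda)u|_{\delta,*}^2+\eps\norm u^2+\norm u_{-1}^2\big).
\end{equation}
Fix $\theta$ so that $C\theta^2$ here and $C\theta$ in \eqref{e:ims}, for $T=P'$, are both less than $c_0/4$.

Recall that $p'>0$ on $p^{-1}(0)\setminus Z$. Hence, near the support of the symbol of $E$, we can write $p'+K_1p^2=2c_2+g^2$ with constants $K_1,c_2>0$ and a smooth real function $g$. The symbol calculus gives
\begin{equation}\label{e:outer}
c_2\norm{Eu}^2\leq(P'Eu\,|\,Eu)+C\big(\norm{PEu}^2+\norm u_{-1}^2\big).
\end{equation}
By \eqref{e:dual},
\[\norm{PEu}\leq C|(P-\lambda)u|_{\delta,*}+\delta\norm{Eu}+C\norm u_{-1}.\]
For small $\delta_0$ the middle term is absorbed in \eqref{e:outer}. Now add \eqref{e:inner} and \eqref{e:outer}, and apply \eqref{e:ims} with $T=P'$. Together with \eqref{e:recover}, this proves \eqref{e:mourre}.
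\end{proof}

\section{Resolvent estimates at critical values}

\subsection{A weighted energy estimate}

Since $[W,A]\in\cN$, Gronwall's lemma gives $|e^{itA}u|_\delta\leq e^{C|t|}|u|_\delta$ uniformly in $\delta$. The same bound holds for the dual norm. Fix a real $\chi\in\mathcal C_c^\infty(-1,1)$ equal to $1$ near $0$. For $R\geq1$ and $k\in\R$, put
\[U_t=e^{itA/R},\qquad u[k]=\int\chi(t)e^{-itk}U_tu\,dt.\]
Let $\norm\cdot_\bullet$ be any of the norms $|\cdot|_\delta$, $|\cdot|_{\delta,*}$ and $\norm\cdot_s$. Plancherel's theorem gives, for $N\in\mathbb N_0$,
\begin{equation}\label{e:planch}
\int\jp k^{2N}\norm{u[k]}_\bullet^2\,dk\asymp\sum_{j\leq N}\norm{A^ju}_\bullet^2,
\end{equation}
with constants independent of $\delta$. For $0<\vartheta\leq1$ we use the weights
\[\omega(k)=\jp k^N\jp{\vartheta k}^{-N-1},\qquad\varphi(k)=\int_0^k\omega(l)^2\,dl.\]
For fixed $\vartheta$ both are bounded. Uniformly in $\vartheta$, we have $|\varphi(k)|\leq\jp k^{2N+1}$ and
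\begin{equation}\label{e:temperate}
\omega(k)\lesssim\jp{k-l}^{2N+1}\omega(l),\qquad|\varphi(k)-\varphi(l)|\lesssim\jp{k-l}^{4N+3}\omega(k)\omega(l).
\end{equation}

\begin{lem}\label{l:energy}
For every $N$ there are $R,C,\delta_0>0$ with the following property. Let $\lambda=\Re\zeta\in\cC$, $\eps=|\Im\zeta|$ and $\delta=|\lambda|+\eps\leq\delta_0$. If $u\in H$ and $f=(P-\zeta)u$, then for all $\vartheta$,
\begin{multline}\label{e:energy}
\int\omega^2|u[k]|_\delta^2\,dk\leq C\norm u_{-2}^2\\
+C\int\Big(\omega^2|f[k]|_{\delta,*}^2+|\varphi|\,\big|(f[k]\,|\,u[k])\big|+\eps\big(\omega^2+|\varphi|\big)\norm{u[k]}^2\Big)dk.
\end{multline}
\end{lem}

\begin{proof}
By Taylor's formula, for $|t|\leq1$,
\[U_tPU_{-t}=P+R^{-1}G_1(t)=P-tR^{-1}P'+R^{-2}G_2(t).\]
Using a cutoff, extend $G_1$ and $G_2$ to compactly supported smooth families of self-adjoint operators. All iterated commutators of $P$ with $A$ lie in $\cN$. So all $t$-derivatives of the $G_j$ are bounded as forms for $|\cdot|_\delta$, uniformly in $R$ and $\delta$. Write $G_j(t)=\int e^{itl}\hat G_j(l)\,dl$. Then $\hat G_j(l)^*=\hat G_j(-l)$, and for every $m$,
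\begin{equation}\label{e:Ghat}
|(\hat G_j(l)v\,|\,w)|\leq C_m\jp l^{-m}|v|_\delta|w|_\delta.
\end{equation}
The equation for $u$ takes the two forms
\begin{align}
f[k]&=(P-\zeta)u[k]+R^{-1}\int\hat G_1(k-l)u[l]\,dl,\label{e:eq1}\\
f[k]&=(P-\zeta)u[k]-iR^{-1}P'\partial_ku[k]+R^{-2}\int\hat G_2(k-l)u[l]\,dl.\label{e:eq2}
\end{align}

Let $\mathcal I$ denote the left side of \eqref{e:energy}, which is finite. Pair \eqref{e:eq2} with $\varphi(k)u[k]$, take the imaginary part and integrate in $k$. Both $u[k]$ and $\partial_ku[k]$ lie in $L^2(\R;H)$, so we may integrate by parts. The function $\Im(\hat G_2(k-l)u[l]\,|\,u[k])$ is antisymmetric in $(k,l)$. Therefore
\begin{multline*}
\int\omega^2(P'u[k]\,|\,u[k])\,dk=2R\int\varphi\,\Big(\Im(f[k]\,|\,u[k])+\Im\zeta\,\norm{u[k]}^2\Big)dk\\
-R^{-1}\iint\big(\varphi(k)-\varphi(l)\big)\Im\big(\hat G_2(k-l)u[l]\,|\,u[k]\big)\,dk\,dl.
\end{multline*}
By \eqref{e:temperate}, \eqref{e:Ghat} and Schur's test, the last term is $O(R^{-1}\mathcal I)$. In the same way, \eqref{e:eq1} and the bound $|\eps v|_{\delta,*}^2\leq\eps\norm v^2$ give
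\[\int\omega^2|(P-\lambda)u[k]|_{\delta,*}^2\,dk\lesssim R^{-2}\mathcal I+\int\omega^2\big(|f[k]|_{\delta,*}^2+\eps\norm{u[k]}^2\big)dk.\]

Apply \eqref{e:mourre} with $L=N+2$ to $u[k]$, multiply by $\omega^2$ and integrate. For $R$ large, the terms $O(R^{-1}\mathcal I)$ are absorbed. Finally, $\int\omega^2\norm{u[k]}_{-N-2}^2\,dk\lesssim\norm u_{-2}^2$ by \eqref{e:planch}.
\end{proof}

\begin{cor}\label{c:apriori}
If $|\zeta|$ is small, $\Re\zeta\in\cC$, $u\in H$ and $f=(P-\zeta)u\in H^{3/2}$, then
\[\norm u_{-3/2}\lesssim\norm f_{3/2}+\norm u_{-2}.\]
\end{cor}

\begin{proof}
Take $N=0$ and $\vartheta=1$. The integral $\int(u[k]\,|\,v[k])\,dk$ is a fixed positive multiple of $(u\,|\,v)$, and $\int\jp k^2\norm{v[k]}_{1/2}^2\,dk\lesssim\norm v_{3/2}^2$. By duality, the left side of \eqref{e:energy} controls $\norm u_{-3/2}^2$. Since $\eps\norm u^2=|\Im(f\,|\,u)|$, the right side is at most a constant times $\norm u_{-2}^2+\norm f_{3/2}^2+\norm f_{3/2}\norm u_{-3/2}$.
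\end{proof}

\subsection{Regularity of limits}

\begin{lem}\label{l:smooth}
Let $\zeta_i\to0$ with $\Re\zeta_i\in\cC$. Let $u_i\in H$ converge weakly in $H^{-3/2}$ to $v$. Suppose that $|\Im\zeta_i|\norm{u_i}^2\to0$ and that $(P-\zeta_i)u_i\to g$ in $H^{3/2}$, where $g\in H^\infty$. Then $v\in H^\infty$ and $Pv=g$.
\end{lem}

\begin{proof}
Clearly $Pv=g$. Apply \eqref{e:energy} to $u_i$, with $f=g+g_i$ and $\norm{g_i}_{3/2}\to0$. For fixed $\vartheta$, the terms containing $g_i$ or $\Im\zeta_i$ tend to zero. By \eqref{e:planch}, the other terms are at most a constant times $\norm{u_i}_{-2}^2+\norm g_{2N+3}^2$, uniformly in $\vartheta$. Let $i\to\infty$ and then $\vartheta\to0$. Fatou's lemma gives $\int\jp k^{2N}\norm{v[k]}_{-1/2}^2\,dk<\infty$. Hence the statement
\begin{equation}\label{e:induction}
A^jv\in H^{s-1}\quad\text{for all }j\geq0
\end{equation}
holds for $s=\frac12$. It remains to show that \eqref{e:induction} for $s$ implies the same for $s+\frac12$.

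Suppose first that $A^jw\in H$ for all $j$. Take $\zeta=0$ in \eqref{e:energy}, let $\vartheta\to0$, and use the Cauchy--Schwarz inequality and \eqref{e:planch}. This gives
\begin{equation}\label{e:loss}
\sum_{j\leq N}|A^jw|_0\lesssim\sum_{j\leq N+1}|A^jPw|_{0,*}+\norm w_{-2}.
\end{equation}

We apply this to $w=\Lambda_\kappa v$, where $\Lambda_\kappa=\Lambda^sR_\kappa$, $R_\kappa=(1+\kappa\Lambda)^{-1}$ and $0<\kappa\leq1$. We have
\[[T,R_\kappa]=\kappa R_\kappa[\Lambda,T]R_\kappa,\qquad\kappa R_\kappa=\Lambda^{-1}(1-R_\kappa).\]
So an iterated commutator of $\Lambda_\kappa$ with operators in $\cT^{s_1},\dots,\cT^{s_m}$ has order $s+\sum(s_l-1)$ on the Sobolev scale, uniformly in $\kappa$. For fixed $\kappa$ its order is lower by one. In particular, $A^jw\in H$ for all $j$.

Now $Pw=\Lambda_\kappa g+[P,\Lambda_\kappa]v$. By \eqref{e:factor} and $[\cN,A]\subset\cN$, the vector $A^j[P,\Lambda_\kappa]v$ is a finite sum of terms $\Gamma_kKA^lv$ and $K'A^lv$. Here $K$ has order $s-1$ and $K'$ has order $s-2$, uniformly in $\kappa$. By \eqref{e:dual} and \eqref{e:induction}, the right side of \eqref{e:loss} stays bounded as $\kappa\to0$. Therefore $A^j\Lambda^sv\in H^{-1/2}$ for all $j$. Commuting $A^j$ with $\Lambda^{-s}$, we conclude that $A^jv\in H^{s-1/2}$ for all $j$.
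\end{proof}

\subsection{The resolvent and the forced wave}

\begin{proof}[Proof of Theorem~\ref{t:lap}]
The preceding results apply at every point of $I$.

(i) Lemma~\ref{l:smooth}, applied to a constant sequence, shows that eigenvectors are smooth. By Corollary~\ref{c:apriori} and the compactness of $H^{-3/2}\subset H^{-2}$, each eigenspace is finite dimensional. Suppose that distinct eigenvalues $\lambda_i\in I$ converge to a point, which we take to be $0$. Choose eigenvectors $u_i$ with $\norm{u_i}_{-3/2}=1$. A subsequence converges to some $v$, weakly in $H^{-3/2}$ and strongly in $H^{-2}$. Corollary~\ref{c:apriori} gives $v\neq0$, and Lemma~\ref{l:smooth} gives $v\in H^\infty\cap\Ker P$. But then $(u_i\,|\,v)=0$ for large $i$, so $\norm v^2=0$. This is a contradiction.

(ii) If the estimate fails, there are $\zeta_i$ and $u_i\perp\mathcal E$ with $\norm{u_i}_{-3/2}=1$ and $f_i=(P-\zeta_i)u_i\to0$ in $H^{3/2}$. Then $|\Im\zeta_i|\norm{u_i}^2\leq\norm{f_i}_{3/2}\to0$. In particular $\Im\zeta_i\to0$, so we may assume that $\zeta_i\to0\in I$. As in (i), a subsequence of $u_i$ converges to a non-zero smooth $v\in\Ker P\subset\mathcal E$. This contradicts $u_i\perp\mathcal E$. The estimate shows that the Poisson integral of the spectral measure of $f$ is bounded over $I$. Hence this measure is absolutely continuous on $I$.

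(iii) We may take $\lambda=0$ and $I=\{0\}$. If $f=Pv$ with $v\in H^\infty$, then $u(t)=(e^{-itP}-1)v$ is bounded. Otherwise, let $\mu$ be the spectral measure of $f$ and put
\[\Phi(\eps)=\eps\norm{(P-i\eps)^{-1}f}^2=\int\frac\eps{s^2+\eps^2}\,d\mu(s).\]
By (ii), $\Phi$ is bounded, so $\mu([-\eps,\eps])\lesssim\eps$. By (ii) and Lemma~\ref{l:smooth}, $\liminf_{\eps\to0}\Phi(\eps)>0$. The set $|s|>m\eps$ contributes $O(1/m)$ to $\Phi(\eps)$. Fixing $m$ large, we deduce that $\mu([-\eps,\eps])\asymp\eps$ for small $\eps$. Hence
\[\norm{u(t)}^2=\int\frac{4\sin^2(ts/2)}{s^2}\,d\mu(s)\asymp t.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:toeplitz}]
Both the spectrum and the essential spectrum of $T_p$ equal $I=p(X)$. Parts (a) and (b) of Assumption~\ref{a:main} hold, so it suffices to check (c). At every critical point $p_2'$ is positive definite. By Lemma~\ref{l:commutator}, an elliptic point $x$ is thus a local extremum. After an affine change of $p$, it is a local minimum with $p(x)=0$. We show that $m_0>0$. This gives $cm_\alpha>0$ for all $\alpha$, and hence (c).

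Choose smooth real functions $g_1,g_2$ on $X$ which vanish at $x$ and satisfy $\{g_1,g_2\}(\rho)>0$. There are $\theta>0$ and a smooth function $\tilde p$, equal to $p$ near $x$, with $\tilde p\geq\theta(g_1^2+g_2^2)$ on $X$. Since $T_{g^2}\geq T_g^2$ for real $g$,
\[T_{\tilde p}\geq\theta\big(T_{g_1}^2+T_{g_2}^2\big)\geq i\theta[T_{g_1},T_{g_2}].\]
The operators $T_p$ and $T_{\tilde p}$ have the same localization at $\rho$, and the bottom of its spectrum is $m_0$. Lemma~\ref{l:packet} gives $m_0\geq\theta\{g_1,g_2\}(\rho)>0$.
\end{proof}

\section{Eigenvalue asymptotics at a Morse--Bott minimum}

We now use the notations and hypotheses of Theorem~\ref{t:weyl}. The first step is to pass from the localization of $P$ to that of its spectral projections.

\begin{lem}\label{l:calculus}
Let $\rho\in\hat Z\cap\cU$ and $g\in\cS(\R^d)$. For all $E\in\R$ outside a countable set,
\[\norm{1_{(-\infty,E)}(P/h)V_{\rho,h}g}\to|b(\rho)|\,\norm{1_{(-\infty,E)}(P_\rho)g}\qquad(h\to0).\]
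\end{lem}

\begin{proof}
The operators $V_{\rho,h}$ are uniformly bounded, and $(P_\rho\pm i)\cS$ is dense in $L^2$. So \eqref{e:packet2} implies that
\[\phi(P/h)V_{\rho,h}-V_{\rho,h}\phi(P_\rho)\to0\quad\text{strongly}\]
for $\phi(s)=(s\pm i)^{-1}$. The continuous functions vanishing at infinity which have this property form a closed algebra. By the Stone--Weierstrass theorem, all of them have it. Hence the spectral measures of $V_{\rho,h}g$ for $P/h$ converge vaguely to $|b(\rho)|^2$ times the spectral measure of $g$ for $P_\rho$. Their total masses converge as well. The claim follows at every $E$ which is not an atom of the limit.
\end{proof}

\begin{lem}\label{l:density}
Let $Y$ be a complement of $T_\rho\hat Z$ in $\R^{2d}$, with the Euclidean measure $dw$ defined by $p_2$. For every unit vector $g\in L^2(\R^d)$,
\[(2\pi)^{-d}\int_Y\norm{1_{(-\infty,E)}(P_\rho)U_{w,1}g}^2\,dw=\Theta_\rho(E).\]
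\end{lem}

\begin{proof}
The operator $P_\rho$ commutes with $U_{w,1}$ for $w\in T_\rho\hat Z$, so the integral does not depend on $Y$. By metaplectic invariance we may assume \eqref{e:bott}. Take for $Y$ the space of the variables which occur there. Then $dw$ is $\prod(\mu_j/2)$ times Lebesgue measure.

By the orthogonality relations for phase space translations, integration in $(x_j,\xi_j)_{j\leq l}$ produces $(2\pi)^l$ times the trace over $L^2(\R^l)$. The other $k$ variables act by ordinary translations. So the integral equals $\prod(\pi\mu_j)$ times $\sum_\alpha\operatorname{vol}\{s\in\R^k;\,m_\alpha+|s|^2<E\}$. This gives \eqref{e:dos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weyl}]
Let $\Pi=1_{(-\infty,-\eps)}(P)$, a projection of finite rank $N(\eps)$. Choose finitely many charts $F_i$ and operators $B_i$ as in \eqref{e:chart}, whose symbols satisfy $\sum|b_i|^2=1$. Then $K=\sum F_iB_iB_i^*F_i^*-1$ is compact. So $|\Tr(\Pi K)|\leq\theta N(\eps)+C_\theta$ for every $\theta>0$. It is therefore enough to prove, for one chart, that
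\begin{equation}\label{e:onechart}
\eps^{\nu/2}\norm{\Pi FB}_{\rm HS}^2\to\int_{\hat Z}|b|^2\,\Theta_\rho(-1)\,d\rho<\infty.
\end{equation}

Take a real $\psi\in\mathcal C_c^\infty(\R^d\setminus0)$ with $\int_0^\infty\psi(h\xi)^2\,dh/h=1$ for $\xi\neq0$. Use $B_h=B\psi(hD)$, with principal symbol $b\psi$, in the definition of $V_{\rho,h}$. Fix a unit vector $g\in\cS$. The resolution of the identity by wave packets gives
\begin{equation}\label{e:HS}
\norm{\Pi FB}_{\rm HS}^2=\int_0^1\frac{dh}h\,(2\pi h)^{-d}\int_{\R^{2d}}\norm{\Pi V_{\sigma,h}g}^2\,d\sigma+O(1).
\end{equation}
For $\sigma$ outside a fixed compact subset of $\cU$, we have $V_{\sigma,h}g=O(h^\infty\jp\sigma^{-\infty})$. Inside that set we use \eqref{e:packet1}. Since $|P-p(\sigma)|\geq p(\sigma)+\eps$ on the range of $\Pi$,
\begin{equation}\label{e:domination}
\norm{\Pi V_{\sigma,h}g}\leq C_L\min\Big(1,\frac{h^{1/2}|dp(\sigma)|+h}{p(\sigma)+\eps}\Big)^L.
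\end{equation}
So the points outside a fixed tubular neighborhood of $\hat Z$ contribute $O(1)$ to \eqref{e:HS}.

In the tubular neighborhood write $\sigma=\rho+h^{1/2}w$, with $\rho\in\hat Z$ and $w$ normal to $\hat Z$. Put $h=\eps t$. Then $d\sigma$ is $h^{d-\nu/2}\,dw\,d\rho$ times a bounded factor which tends to $1$ pointwise. The Morse--Bott condition gives $p(\sigma)\asymp h|w|^2$ and $|dp(\sigma)|\lesssim h^{1/2}|w|$. Hence \eqref{e:domination} implies
\[\norm{\Pi V_{\sigma,h}g}^2\leq C_L\big(1+|w|^2+t^{-1}\big)^{-L}.\]
For large $L$ the right side is integrable with respect to $t^{-\nu/2-1}\,dt\,dw$, because $\nu\geq1$.

Up to a constant phase, $V_{\sigma,h}g=V_{\rho,h}U_{w,1}g$. Also $\Pi=1_{(-\infty,-1/t)}(P/h)$. Lemmas~\ref{l:calculus} and~\ref{l:density} and dominated convergence show that the left side of \eqref{e:onechart} has the finite limit
\[\int_0^\infty\frac{dt}t\,t^{-\nu/2}\int_{\hat Z}|b\psi|^2\,\Theta_\rho(-1/t)\,d\rho.\]
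The density $d\rho$ is homogeneous of degree $d$, while $\mu_j$ and $m_\alpha$ are homogeneous of degree $-1$. Since $2l+k=2d-\nu$, the substitution $\rho=t\rho'$ turns $t^{-\nu/2}\Theta_\rho(-1/t)\,d\rho$ into $\Theta_{\rho'}(-1)\,d\rho'$. Integration in $t$ now gives \eqref{e:onechart}.

Finally, $\Theta_\rho(-1)>0$ exactly when $m_0(\rho)<-1$. The function $m_0$ is continuous and homogeneous of degree $-1$, which proves the last assertion.
\end{proof}

\section{Forced waves at a non-degenerate minimum}

Assume the hypotheses of Theorem~\ref{t:min}, and let $x$ be the minimum point. Take $a=a_0$ near $x$, and choose $\Lambda$ with symbol $\tau$ near the ray over $x$. By \eqref{e:a0}, parts (a) and (b) of Assumption~\ref{a:main} hold on $[-\lambda_1,\lambda_1]$ for small $\lambda_1>0$. In \eqref{e:loccomm} we have $\beta=1$ and $r=0$, so
\begin{equation}\label{e:dilation}
P'(z)=P(z)+cz^2.
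\end{equation}
When $m_0<0$, Corollary~\ref{c:apriori} is not available at negative energies. For eigenvectors there is a substitute.

\begin{lem}\label{l:eigen}
Suppose that no $m_\alpha$ vanishes. If $v\in H$ and $Pv=-\eps v$ with $\eps>0$ small, then $\norm v_{-3/2}\leq C\norm v_{-2}$, with $C$ independent of $\eps$.
\end{lem}

\begin{proof}
The vector $v$ is smooth, because $P+\eps$ is elliptic. Put $w=\Lambda^{-1}v$. Then $(P+\eps)w=[P,\Lambda^{-1}]\Lambda w$. The operator on the right has order $-1$, and its symbol vanishes over $x$. Hence
\begin{equation}\label{e:weq}
|(P+\eps)w|_{0,*}\lesssim\norm w_{-1}.
\end{equation}
Call a quantity \emph{negligible} if, for every $\theta>0$, its modulus is at most
\[(\theta+C_\theta\eps^{1/2})|w|_\eps^2+C_\theta\norm w_{-1}^2.\]

We first check that $(Dw\,|\,w)$ is negligible whenever $D\in\cN$ has zero localization. Such a $D$ has a decomposition \eqref{e:factor} in which the symbols of all the middle factors vanish at $x$. A symbol $t$ vanishing at $x$ can be written as $t'+t''p$ with $\max|t'|<\theta$. For the corresponding operator this gives
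\[\norm{Tu}\leq\theta\norm u+C_\theta\big(\norm{Pu}+\norm u_{-1}\big).\]
Apply this to $u=\Gamma_lw$ and to $u=\Lambda^{-1/2}w$. In both cases $\norm{Pu}\lesssim\eps\norm w+\norm w_{-1}$, and the claim follows.

Since $v$ is an eigenvector, $(i[P,\Lambda^{-1}A\Lambda^{-1}]v\,|\,v)=0$. With $Y_0=i[P,\Lambda]$, this says that $(Gw\,|\,w)=0$, where
\[G=P'-Y_0\Lambda^{-1}A-A\Lambda^{-1}Y_0.\]
The symbols of $Y_0$ and $\Lambda^{-1}A$ have the linear parts $-2cz$ and $-z$. By \eqref{e:dilation}, $G(z)=P'(z)-4cz^2=4P(z)-3P'(z)$. Let $Y\in\cT^0$ be self-adjoint with symbol $z$ near $x$. Then $G-4P+3P'$ and $P'-P-cY^2$ have zero localization. Using \eqref{e:weq}, we obtain, modulo negligible quantities,
\[(Pw\,|\,w)=-\eps\norm w^2,\qquad(P'w\,|\,w)=-\tfrac43\eps\norm w^2,\qquad c\norm{Yw}^2=-\tfrac13\eps\norm w^2.\]
As $c>0$, the last relation shows that $\eps\norm w^2$ is negligible. Hence so is $(P'w\,|\,w)$.

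Now apply Theorem~\ref{t:mourre} with $I=\{0\}$, $\lambda=0$ and $L=1$. By \eqref{e:weq}, $|Pw|_{\eps,*}^2\lesssim\eps\norm w^2+\norm w_{-1}^2$. So $|w|_\eps^2$ is itself negligible. Taking first $\theta$ and then $\eps$ small, we get $\norm w_{-1/2}\leq|w|_\eps\lesssim\norm w_{-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}]
(i) Theorem~\ref{t:lap} applies to every compact subinterval of $(0,\lambda_1]$, and these intervals lie in the essential spectrum. This proves the first statement. If no $m_\alpha$ vanishes, then Assumption~\ref{a:main}(c) holds on $[0,\lambda_1]$, since $c>0$.

(ii) If $m_0>0$, then all $m_\alpha$ are positive. Theorem~\ref{t:lap} applies on $[-\lambda_1,\lambda_1]$, so there are finitely many negative eigenvalues. Moreover, $(P^hw\,|\,w)\gtrsim\mn w_h^2$ for $\delta=0$, and $p>0$ on the support of the symbol of $E$. Thus \eqref{e:ims} and \eqref{e:recover}, with $\theta$ small, give Melin's inequality in the form
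\[c_1|w|_0^2\leq(Pw\,|\,w)+C\norm w_{-1}^2.\]
By interpolation, $|w|_0\lesssim|(P-i\eps)w|_{0,*}+\norm w_{-3/2}$ for $w\in H^\infty$.

Let $f\in\mathcal F$. The smooth vectors $u_\eps=(P-i\eps)^{-1}f$ are bounded in $H^{-3/2}$ by Theorem~\ref{t:lap} with $I=\{0\}$. By the last estimate they are bounded in $H^{-1/2}$. Apply the estimate again to $w=\Lambda^{1/2}u_\eps$, and note that $|[P,\Lambda^{1/2}]u_\eps|_{0,*}\lesssim\norm{u_\eps}_{-1/2}$. It follows that $u_\eps$ is bounded in $H$. Lemma~\ref{l:smooth} gives $f\in PH^\infty$, so the forced wave is bounded.

(iii) In Theorem~\ref{t:weyl} we have $\nu=k=1$ and $l=n$. At the point $\tau\rho$, the numbers $\mu_j$ and $m_\alpha$ are divided by $\tau$, and the density on $\hat Z$ is $c^{-1/2}\prod(2\tau/\mu_j)\,d\tau$. Hence
\[\lim_{\eps\to0^+}\eps^{1/2}N(\eps)=\frac1{\pi\sqrt c}\sum_{m_\alpha<0}\int_0^{|m_\alpha|}\Big(\frac{|m_\alpha|}\tau-1\Big)^{1/2}d\tau=\frac1{2\sqrt c}\sum_{m_\alpha<0}|m_\alpha|.\]
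This is equivalent to the stated asymptotics of $E_j$.

Suppose finally that no $m_\alpha$ vanishes. Take eigenvectors $v_j$ for $E_j$ with $\norm{v_j}_{-3/2}=1$. By Lemma~\ref{l:eigen}, a subsequence converges in $H^{-2}$ to a distribution $v\neq0$. It satisfies $Pv=0$, so it annihilates $PH^\infty$. It also annihilates the finite dimensional space $\Ker P\subset H^\infty$, because each $v_j$ does. Therefore $v$ does not vanish on $\mathcal F$. If $f\in\mathcal F$ and $(f\,|\,v)\neq0$, then $f\notin PH^\infty$, and Theorem~\ref{t:lap}(iii) gives $\norm{u(t)}^2\asymp t$.
\end{proof}

\end{document}
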